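# Weak Localization across the Re-entrance of a Mesoscopic Proximity Wire: an Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average conductance of a diffusive normal wire in contact with a superconductor one order beyond the quasiclassical theory, for any ratio of the voltage and temperature to the Thouless energy. The weak localization correction, previously known at zero and at very high energy, is obtained in closed form in terms of two elliptic integrals. So are the re-entrant conductance itself and the shot noise. The correction is not monotonic: a small bias weakens localization and a large bias strengthens it. The solution rests on conservation laws of the non-linear Usadel equation with a counting field, and it extends to all moments of the Andreev reflection eigenvalues.

---

The conductance of a diffusive normal (N) wire in good contact with a superconductor (S) peaks at an energy of a few times the Thouless energy $\epsilon_c=\hbar D/L^2$, and returns to its normal value at zero energy. This re-entrance was predicted by the quasiclassical theory [1–3]. Charlat *et al.* [4] observed it and described their data with the linearized Usadel equation. The non-linear equation has been solved numerically for the conductance [2,5,6], for the current statistics [7] and for the density of Andreev reflection eigenvalues [8]. The noise has been reduced to a linear differential equation, also to be solved numerically [9]. All these results are of leading order in the dimensionless conductance $g=G_N/(2e^2/h)$, where $G_N$ is the Drude conductance.

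The next order is the weak localization correction $\delta G$. Random-matrix theory gives $\delta G=-(2-8/\pi^2)e^2/h$ at zero energy [10] and $\delta G=-(4/3)e^2/h$ far above $\epsilon_c$ [11]. To our knowledge, it has not been calculated in between, where the re-entrance takes place. The difficulty is that diffusons and Cooperons then propagate in an inhomogeneous pair amplitude of order one, which couples them to each other. General schemes express such corrections as functional determinants [12,13], and they have been applied to the equilibrium Josephson current [14].

In this Letter, we evaluate these determinants exactly for transport through an N-S wire. We obtain the whole re-entrance curve, including its term of order $e^2/h$, without linearizing in the pair amplitude.

We consider a uniform wire of length $L$ and diffusion coefficient $D$, with transparent contacts to S at $x=0$ and to an N reservoir at $x=1$ (lengths are in units of $L$). The wire is phase-coherent and $g\gg1$. There is no magnetic field and no electron-electron interaction. We take the diffusive limit, and all energies are small compared to the gap $\Delta$. At an energy $\epsilon>0$, the pairing angle $\theta=\alpha+i\beta$ obeys

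$$\theta''+\kappa\sin\theta=0,\qquad\theta(0)=\frac\pi2,\quad\theta(1)=0,\qquad\kappa=iw,\quad w=\frac{2\epsilon}{\epsilon_c}.\tag{1}$$

We use the retarded solution, which is continuous in $\epsilon$ and has a positive density of states $\mathrm{Re}\cos\theta$ inside the wire. Its first integral is $E=\theta'^2/2-\kappa\cos\theta$. We write $E=H+ik$ with $H$ and $k$ real, and $p_0=\theta'(0)$, so that $p_0^2=2E$. With $p=\theta'=(2E+2\kappa\cos\theta)^{1/2}$, we define two incomplete elliptic integrals along the path $\theta(x)$:

$$\ell(E)=\int_{\pi/2}^0\frac{d\theta}{p},\qquad\nu(E)=\int_{\pi/2}^0\frac{\cos\theta\,d\theta}{p}.\tag{2}$$

The condition $\ell=1$ fixes $E$, and $\mathrm{Re}\,\nu$ is then the mean density of states of the wire.

Our main result is the disorder-averaged spectral conductance, up to terms of order $e^2/(hg)$:

$$G(\epsilon)=\frac{G_N}{\rho}+\delta G,\qquad\delta G=-\frac{2e^2}{h}\left(F+\frac{X}{\rho^2}\right).\tag{3}$$

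Here $\rho$ is the reduced quasiclassical resistance and $F$ is the quasiclassical differential Fano factor of the shot noise. With $\mu=\rho-1/2$,

$$\rho=-\frac wk\,\mathrm{Re}\,\nu,\tag{4}$$

$$F=\frac23-\frac1{k^2\rho^3}\left[H\Big(\frac12-\frac{2\rho}3\Big)+\mu^2\,\mathrm{Re}\,t+\frac{w\,\mathrm{Re}\,p_0}{3k}-\frac{w\,\mathrm{Im}\,\nu}{6}\right],\tag{5}$$

$$X=\frac{|E+\kappa|+\mu\,\mathrm{Re}\,t}{k^2}+\frac\mu k\,\mathrm{Im}\,\Phi,\tag{6}$$

where

$$t=\frac{\kappa^2-E^2}{(E+\kappa\nu)/2+\kappa/p_0},\qquad\Phi=\frac t{E-\kappa}-\frac t{2E}+\frac{t^2}{E^2-\kappa^2}\Big(\frac14-\frac\kappa{p_0^3}\Big).\tag{7}$$

The function $G(\epsilon)$ is even. The differential conductance at voltage $V$ and temperature $T$ is its average with the weight $[4k_BT\cosh^2((\epsilon-eV)/2k_BT)]^{-1}$.

In the re-entrant regime $\epsilon\ll\epsilon_c$, these formulas give, to second order in $\eta=16\epsilon/\pi^2\epsilon_c$,

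$$\frac1\rho=1+\Big(\frac5{24}-\frac2{\pi^2}\Big)\eta^2,\qquad\delta G=-\frac{2e^2}h\Big(1-\frac4{\pi^2}-\Lambda\eta^2\Big),\tag{8}$$

$$\Lambda=\frac16+\frac2{3\pi}+\frac{39}{2\pi^2}+\frac{48}{\pi^3}-\frac{380}{\pi^4}\simeq1.64\times10^{-3}.$$

At high energy, with $\lambda=(\epsilon_c/\epsilon)^{1/2}$ and up to terms exponentially small in $1/\lambda$,

$$\rho=1-\Big(1-\frac1{\sqrt2}\Big)\lambda,\qquad\delta G=-\frac{2e^2}hF=-\frac{4e^2}{3h}\left[1-\frac{2+\sqrt2}{16}\,\frac{\lambda^3}{\rho^3}\right].\tag{9}$$

Both random-matrix values [10,11] are recovered. Neither is used in the derivation, so they provide two independent checks.

The crossover between them could not be inferred from these two values. Since $\Lambda>0$, the correction first *rises* from $-1.189\,e^2/h$, although it ends at the lower value $-1.333\,e^2/h$. It therefore has a maximum at a finite voltage. The same holds for the temperature dependence at zero bias, where $\epsilon^2$ is replaced by $(\pi k_BT)^2/3$ in Eq. (8). At high energy, $\delta G$ follows the Fano factor and reaches its limit as $\epsilon^{-3/2}$, much faster than the quasiclassical conductance.

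In Ref. [4], weak localization was excluded on the ground that it does not depend on voltage. In an N-S wire it does, and near zero bias it even has the same shape as the re-entrance. Eq. (8) supplies a quantitative criterion: the ratio of the two curvatures is $0.58\,e^2/(hG_N)$. For a wire with the conductance of that sample, $G_N=0.0937$ S, this ratio is $2\times10^{-4}$, which supports the interpretation given there. It reaches several percent when $G_N$ is about $10\,e^2/h$.

We now derive these results. The conductance is $(4e^2/h)\sum R_j$, where the $R_j$ are the Andreev reflection eigenvalues, and the Fano factor is $2\sum R_j(1-R_j)/\sum R_j$. As in Ref. [8], we generate their moments with a source in the N reservoir. Let $\tau_i$ and $\sigma_i$ be Pauli matrices in the Nambu and retarded-advanced spaces. Let $\mathcal H=\mathcal H_0\tau_z+\Delta\tau_y$ be the Hamiltonian, with $\mathcal H_0$ real, and let $\Omega$ be the real matrix that couples it to the reservoir. Then

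$$Z(\chi)\equiv\prod_j(1-R_j\sin^2\chi)\ \propto\ \det[\tau_z(\epsilon-\mathcal H)+i\Omega\Omega^T\hat q_N],\qquad\hat q_N=\tau_z\sigma_z\cos\chi+\sigma_x\sin\chi.\tag{10}$$

To see this, write the scattering matrix as $\mathcal S=(1-iK)/(1+iK)$ with $K=\Omega^T(\epsilon-\mathcal H)^{-1}\Omega$. The determinant in Eq. (10) is proportional to $\det[(1+\tau_z\hat q_N)+\mathcal S(1-\tau_z\hat q_N)]$, hence to the determinant of $\mathcal S$ projected on the eigenspace $\tau_z\hat q_N=-1$. The projection multiplies the two Andreev blocks of $\mathcal S$ by $\cos\chi$. The polar decomposition of $\mathcal S$ then gives $Z$.

The average of $Z^n$ is given by the standard fermionic replica $\sigma$ model [14,15], with the action

$$\frac g{16}\int_0^1dx\ \mathrm{tr}\,[Q'^2+2\kappa\tau_zQ],\qquad Q^2=1,\quad Q=s_yQ^Ts_y.\tag{11}$$

The matrix $Q$ acts on the $4\times4$ space above and on $2n$ replica and spin indices, and $s_y$ is a spin Pauli matrix. It equals $\tau_x$ at $x=0$ and $\hat q_N$ at $x=1$. The saddle point is $Q=\hat q(x)\otimes1$, with $\hat q$ symmetric.

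A fluctuation $\delta\hat q\otimes O$ satisfies the constraint in two cases. Either $\delta\hat q$ is symmetric and $O=s_yO^Ts_y$, which leaves $n(2n-1)$ independent matrices $O$. Or $\delta\hat q$ is antisymmetric and $O=-s_yO^Ts_y$, which leaves $n(2n+1)$. The Gaussian integral and the limit $n\to0$ give

$$\langle\ln Z\rangle=-gS+\frac12\ln\frac{\mathcal D_s}{\mathcal D_a}+\text{const}.\tag{12}$$

Here $gS$ is the saddle-point action per replica, and $\mathcal D_s$, $\mathcal D_a$ are the Dirichlet determinants of its second variation for symmetric and antisymmetric $\delta\hat q$. The constant makes the result vanish at $\chi=0$. This structure is known from Refs. [13,14]. Our task is to evaluate it.

Consider the two commuting triples of Pauli-like matrices

$$(\gamma_1,\gamma_2,\gamma_3)=(\sigma_y,\tau_y\sigma_x,\tau_y\sigma_z),\qquad(\gamma_4,\gamma_5,\gamma_6)=(\tau_x\sigma_y,\tau_y,\tau_z\sigma_y).$$

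They span the antisymmetric matrices, and the nine products $\gamma_i\gamma_j$ with $i\le3<j$ span the traceless symmetric ones. The isomorphism $sl(4)\simeq so(6)$ sends these products to the bivectors $\mathbf e_i\wedge\mathbf e_j$ of a six-dimensional space. A general $\hat q$ becomes $P=\mathbf m\wedge\mathbf n$, with components $P_{ij}=m_in_j-m_jn_i$. The complex vectors $\mathbf m$ and $\mathbf n$ are orthonormal for the bilinear scalar product.

We have $\tau_z=\gamma_1\gamma_6$, $\tau_x=\gamma_1\gamma_4$ and $\hat q_N=\gamma_2(\gamma_4\cos\chi+\gamma_5\sin\chi)$. In the gauge $\mathbf m\cdot\mathbf n'=0$, the action is therefore

$$S=\int_0^1dx\,\Big[\tfrac12(\mathbf m'^2+\mathbf n'^2)+\kappa P_{16}\Big],\tag{13}$$

and the saddle point has the form

$$\mathbf m=\mathbf e_1\sin\alpha+\mathbf e_2\cos\alpha,\qquad\mathbf n=(\mathbf e_4\cos\varphi+\mathbf e_5\sin\varphi)\cosh\beta-i\mathbf e_6\sinh\beta.$$

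The angles $(\alpha,\beta,\varphi)$ run from $(\pi/2,0,0)$ to $(0,0,\chi)$. The current $J=\varphi'\cosh^2\beta$ is conserved, and

$$\alpha''=w\cos\alpha\sinh\beta,\qquad\beta''=-w\sin\alpha\cosh\beta-J^2\frac{\sinh\beta}{\cosh^3\beta}.\tag{14}$$

At $J=0$ this is Eq. (1).

Eq. (13) describes a generalized pendulum, of a type familiar in the theory of integrable systems [16]. We verify directly the conservation laws that we need. Set $C=\alpha'\beta'-w\cos\alpha\cosh\beta$. Eq. (14) gives

$$C'=-J^2\alpha'\frac{\sinh\beta}{\cosh^3\beta},\qquad\Big(\frac{\alpha'^2}{\cosh^2\beta}\Big)'=-2C\alpha'\frac{\sinh\beta}{\cosh^3\beta}.$$

Both parts of $E=H+ik$ thus extend to first integrals at $J\ne0$:

$$H=\frac12\Big(\alpha'^2-\beta'^2+\frac{J^2}{\cosh^2\beta}\Big)-w\sin\alpha\sinh\beta,\qquad k^2=C^2-\frac{J^2\alpha'^2}{\cosh^2\beta},\tag{15}$$

with $k=C$ at $J=0$.

Write $\chi=\rho J+\rho_2J^3+\dots$, so that $\rho=\int_0^1dx/\cosh^2\beta$ at $J=0$. Since $dS/d\chi=J$, expanding $-gS$ in powers of $\sin^2\chi$ gives the conductance $G_N/\rho$ and the Fano factor

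$$F=\frac23+\frac{2\rho_2}{\rho^3}.\tag{16}$$

At $J=0$ we also have $(\alpha'\tanh\beta)'=k/\cosh^2\beta+w\,\mathrm{Re}\cos\theta$. Integrating this over the wire proves Eq. (4).

Three facts ensure that the expansions below are regular for every $w>0$. First, Eq. (4) shows that $k<0$, and hence that $p_0\ne0$.

Second, $\theta'$ never vanishes. Indeed, $\psi=\ln(\cosh\beta/\cos\alpha)$ obeys $\psi''=\alpha'^2/\cos^2\alpha+\beta'^2/\cosh^2\beta$ and $\psi'(1)=0$. Moreover $\theta'(1)\neq0$, because $\theta$ is not identically zero. Therefore $\psi'<0$ inside the wire.

Third, $d\ell/dE=-\int_0^1dx/\theta'^2$ is not zero. Otherwise $\theta'\int_0^xdx/\theta'^2$ would be a Dirichlet zero mode of $\partial_x^2+\kappa\cos\theta$. This is impossible, since $\mathrm{Im}(\kappa\cos\theta)>0$. It follows that the solution and its Taylor coefficients in $J$ are analytic in $w$.

Let us turn to the determinants. We use the Gelfand-Yaglom theorem [17]. It states that, up to a constant, a Dirichlet determinant equals the determinant of the map from the slope at $x=0$ to the value at $x=1$, for solutions of the linearized equations that vanish at $x=0$. We denote the slopes $(\alpha',\beta')$ at the two ends by $(a_0,b_0)$ and $(a_1,b_1)$. Reflection of the axis $\mathbf e_3$ is a symmetry, so each of $\mathcal D_s$ and $\mathcal D_a$ splits into one scalar mode and three coupled modes.

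The scalar modes are $\delta m_3$ in $\mathcal D_s$ and $\delta n_3$ in $\mathcal D_a$. Rotating the saddle point gives the solutions $\delta m_3=\cos\alpha$ and $\delta n_3=\cosh\beta\sin\varphi$, both of which vanish at $x=0$. The two determinants are $-1/a_0$ and $\sin\chi/J$.

The three coupled modes of $\mathcal D_a$ move $\mathbf m$ towards $\mathbf e_4,\mathbf e_5,\mathbf e_6$ and $\mathbf n$ towards $\mathbf e_1,\mathbf e_2$. Their determinant can be found without solving their equations. Let $M=\mathbf m\wedge\mathbf m'+\mathbf n\wedge\mathbf n'$. For $i,j\in\{2,4,5\}$, the equations of motion of Eq. (13) read

$$M_{16}'=M_{ij}'=0,\qquad M_{1j}'=\kappa P_{6j},\qquad M_{6j}'=-\kappa P_{1j},\qquad P_{ij}'=\sum_l(M_{li}P_{lj}-M_{lj}P_{li}).$$

In the three-dimensional space $j=2,4,5$, define the vectors $\mathbf M_1=(M_{1j})$ and $\mathbf M_6=(M_{6j})$, and likewise $\mathbf P_1$ and $\mathbf P_6$. Define also $\mathbf J=(M_{45},M_{52},M_{24})$ and $\mathbf P=(P_{45},P_{52},P_{24})$. Then

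$$(\mathbf M_1\times\mathbf M_6)'=-\kappa\,(\mathbf M_1\times\mathbf P_1+\mathbf M_6\times\mathbf P_6).$$

The last bracket equals $\mathbf P'$ up to a multiple of $\mathbf J\times\mathbf P$. Hence

$$I=\mathbf J\cdot(\mathbf M_1\times\mathbf M_6+\kappa\mathbf P)\tag{17}$$

is conserved. We linearize the three constants $M_{16}$, $M_\chi=M_{24}\cos\chi+M_{25}\sin\chi$ and $I$, which all vanish at the saddle point. At $x=0$, where the fluctuation is zero, they are

$$M_{16}=m_6',\qquad M_\chi=-n_2'\cos\chi,\qquad I=-ib_0(Jm_5'-a_0n_2').$$

At $x=1$ we rotate the axes 4 and 5 by $\chi$, so that $\mathbf m=\mathbf e_2+m_5\mathbf e_5+m_6\mathbf e_6$ and $\mathbf n=\mathbf e_4+n_1\mathbf e_1$. The gauge condition fixes $m_4'=-a_1n_1$ and $n_2'=-Jm_5+ib_1m_6$. The other slopes of the fluctuation drop out:

$$\begin{aligned}M_{16}&=-ib_1n_1-a_1m_6,\\M_\chi&=-a_1n_1-ib_1m_6+Jm_5,\\I&=-iJ^2b_1n_1+i(a_1b_1-w)(Jm_5-M_\chi).\end{aligned}$$

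Equating the two sets of values gives precisely the map from initial slopes to final values. The first linear system has determinant $\pm iJb_0\cos\chi$. The second has determinant $\pm iJY$, with

$$Y=(a_1^2+b_1^2)(a_1b_1-w)-J^2a_1b_1.\tag{18}$$

These three modes therefore contribute $\pm b_0\cos\chi/Y$ to $\mathcal D_a$.

The three coupled modes of $\mathcal D_s$ are the variations of $\alpha$, $\beta$ and $\varphi$. The integrals $H,k,J$ are in involution, because $H$ is the Hamiltonian and $k$ is conserved and independent of $\varphi$. We can thus use the Hamilton-Jacobi function $W(H,k,J)=\int(\alpha'd\alpha-\beta'd\beta)$, taken between the two contacts. It satisfies

$$\partial_HW=1,\qquad\partial_kW=0,\qquad\partial_JW=-\chi,\qquad S=W+J\chi-H.\tag{19}$$

Now vary the first three relations at fixed length and fixed initial point. The Gelfand-Yaglom determinant is found to be the Hessian $\det W''$ in $(H,k,J)$, multiplied by the Jacobians $\partial(H,k)/\partial(\alpha',\beta')$ at both ends. By Eq. (15), these Jacobians are $a_0b_0(a_0^2+b_0^2-J^2)/k$ and $Y/k$. Collecting the four determinants, we obtain

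$$\langle\ln Z\rangle=-g(W+J\chi-H)+\frac12\ln\left|\frac J{\sin2\chi}\,(a_0^2+b_0^2-J^2)\,\frac{Y^2}{k^2}\det W''\right|+\text{const}.\tag{20}$$

This holds to all orders in $\chi$. It generates every moment $\langle\sum R_j^m\rangle$ together with its weak localization correction.

The function $W$ reduces to a single quadrature. At $J=0$ the above Jacobian is $|p|^2$ at any point. For small $w$ we have $H\simeq\pi^2/8$, so it does not vanish between the trajectory and the segment $\beta=0$. For small $J$ the closed form $dW$ can then be integrated along this segment. Solving Eq. (15) there for $(\alpha',\beta')=(a,b)$ gives

$$W=\int_{\pi/2}^0a\,d\alpha,\qquad(a+ib)^2=2H-J^2+2i\Big(u+k\sqrt{1+J^2a^2/k^2}\Big),\tag{21}$$

with $u=w\cos\alpha$. By the analyticity shown above, the identities that we deduce from Eq. (21) extend to all $w>0$, with the elliptic integrals taken along $\theta(x)$.

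It remains to expand in $J$. Write $(a+ib)^2=p^2+J^2d_1+J^4d_2+\dots$ and $a=\mathrm{Re}\,p+J^2a^{(1)}+J^4a^{(2)}+\dots$, where $p^2=2E+2iu$. Using $(\mathrm{Re}\,p)^2=H+|p|^2/2$, we find successively

$$d_1=\frac{i(2E+|p|^2)}{2k},\qquad a^{(1)}=\mathrm{Re}\frac{d_1}{2p}=\frac u{2k}\,\mathrm{Re}\frac1p,$$

$$d_2=\frac{iu}{k^2}\Big(\frac12+\frac H{|p|^2}\Big)-\frac i{4k^3}\Big(H+\frac{|p|^2}2\Big)^2,$$

$$a^{(2)}=\mathrm{Re}\Big[\frac{d_2}{2p}-\frac{d_1^2}{8p^3}\Big]=\frac1{8k^3}\,\mathrm{Re}\Big[\frac{kE^2}{p^3}-\frac{iu^2+(2H+ik/2)u+kE/2}p\Big].$$

In $a^{(1)}$ and $a^{(2)}$, the terms odd in $\bar p$ were replaced by their conjugates, and we used $\bar p^2=4H-p^2$. The term in $u^2$ is integrated with the identity $w\,\partial_\alpha(p\sin\alpha)=(2Eu+3iu^2-iw^2)/p$. Defining $t=(d\ell/dE)^{-1}$, we get

$$W=\mathrm{Re}\!\int_{\pi/2}^0\!p\,d\theta-\frac{J^2}2r+J^4W_2+\dots,\qquad r=-\frac wk\,\mathrm{Re}\,\nu,\tag{22}$$

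$$W_2=\frac1{8k^3}\,\mathrm{Re}\Big[\frac{wp_0+2wE\nu-iw^2\ell}3-\frac{kE\ell}2-\Big(2H+\frac{ik}2\Big)w\nu-\frac{kE^2}t\Big].$$

We treat $E$ and $\bar E$ as independent variables. Eq. (19) becomes $\ell=1+J^2\partial_Er+\dots$ and $\chi=Jr-4J^3W_2+\dots$. At $J=0$ we have $\ell=1$ and $r=\rho$. At the next order, $E$ shifts by $J^2\xi$ with $\xi=t\,\partial_Er$. Eq. (2) implies $E/t+\kappa\,d\nu/dE=-\ell/2$, from which

$$\xi=-\frac i{2k}\Big[E+\Big(\frac\ell2-r\Big)t\Big],\qquad\partial_E\xi\big|_{\ell=1}=\frac{i\xi}k-\frac i{2k}\Big(\frac32-\mu\frac{dt}{dE}\Big).\tag{23}$$

The cubic term of $\chi$ is $\rho_2=2\,\mathrm{Re}(\xi^2/t)-4W_2$. The terms in $E^2/t$ cancel, and Eq. (16) becomes Eq. (5).

For the logarithm in Eq. (20), note that $\det W''$ is $-d\chi/dJ$ times the Hessian of $W$ in $(H,k)$ alone. Up to a constant, the logarithm of $(J/\sin2\chi)\,d\chi/dJ$ is $(2/3+2\rho_2/\rho^3)\chi^2=F\chi^2$ at this order. By Eq. (21), $(a+ib)^2$ shifts by $J^2(2\xi-1+ia^2/k)$ at each end of the wire. At $J=0$ we have $a_0b_0=k$, $a_1b_1=k+w$ and $(a_1+ib_1)^2=2(E+\kappa)$. The three remaining factors then have the following derivatives at $J=0$:

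$$\begin{aligned}\frac{d}{dJ^2}\ln\left|\det\nolimits_{H,k}W''\right|&=-2\,\mathrm{Re}\,\partial_E\xi=\frac{\mu\,\mathrm{Re}\,t-H}{k^2}+\frac\mu k\,\mathrm{Im}\frac{dt}{dE},\\\frac{d}{dJ^2}\ln(a_0^2+b_0^2-J^2)&=\mathrm{Re}\frac\xi E=-\frac\mu k\,\mathrm{Im}\frac t{2E},\\\frac{d}{dJ^2}\ln\frac{Y^2}{k^2}&=\frac{a_1^2}{k^2}+\mathrm{Re}\frac{2\xi+w/k}{E+\kappa}=\frac{a_1^2}{k^2}-\frac\mu k\,\mathrm{Im}\frac t{E+\kappa}.\end{aligned}$$

Since $a_1^2-H=|E+\kappa|$, their sum is the quantity $X$ of Eq. (6), with

$$\Phi=\frac{dt}{dE}-\frac t{2E}-\frac t{E+\kappa}.\tag{24}$$

The quantum part of $\langle\ln Z\rangle$ is thus $(F+X/\rho^2)\chi^2/2+O(\chi^4)$. As $\ln Z=-\chi^2\sum R_j+O(\chi^4)$, this proves Eq. (3).

Finally, integrating $\kappa\,\partial_\theta(\sin\theta/p)=p/4-(E^2-\kappa^2)/p^3$ gives

$$\frac{\kappa^2-E^2}t=\frac{E\ell+\kappa\nu}2+\frac\kappa{p_0}.\tag{25}$$

The derivative of the right-hand side with respect to $E$ is $\ell/4-\kappa/p_0^3$. Setting $\ell=1$ in Eq. (25) and in its derivative yields both formulas of Eq. (7).

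The low-energy limit is most easily obtained by scaling. For a wire of length $\ell$, the action $\int(\theta'^2/2+\kappa\cos\theta)\,dx$ has the form $(\pi^2/8)\sum s_jy^j\ell^{2j-1}$, with $y=8\kappa/\pi^2=i\eta$ and $s_0=1$. Its derivatives in $\ell$ and $\kappa$ are $-E$ and $\nu$. At $\ell=1$ we therefore have

$$E=\frac{\pi^2}8\sum(1-2j)s_jy^j,\qquad\nu=\sum js_jy^{j-1},$$

$$t=2(y\partial_y-1)E,\qquad\Phi=2y\partial_y\ln\frac t{\sqrt E\,(E+\kappa)}.$$

Eq. (25), with $p_0=-\sqrt{2E}$, determines the coefficients one after the other. With $c=2/\pi$,

$$s_1=c,\qquad s_2=\frac{c^2}4-\frac18,\qquad s_3=\frac{c^3}4-\frac{5c}{48},$$

$$s_4=\frac{3c^4}8-\frac{c^2}6+\frac3{512},\qquad s_5=\frac{11c^5}{16}-\frac{65c^3}{192}+\frac{373c}{15360}.$$

On substitution in Eqs. (4)–(6), the negative powers of $\eta$ cancel. Up to terms in $\eta^4$,

$$\rho=1-\Big(\frac5{24}-\frac{c^2}2\Big)\eta^2,\qquad F=\frac23-\Big(\frac1{45}+\frac{7c^2}6-3c^4\Big)\eta^2,$$

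$$X=\frac13-c^2+\Big(\frac{79c^4}4-6c^3-\frac{71c^2}{24}-\frac c3-\frac{17}{60}\Big)\eta^2.$$

Combining these in Eq. (3) gives Eq. (8).

At high energy, $\theta$ approaches exponentially the usual solution for a semi-infinite wire, $\tan(\theta/4)=\tan(\pi/8)\,e^{-qx}$ with $q=(1-i)/\lambda$. Up to exponentially small terms,

$$E=-\kappa,\qquad p_0=-\sqrt2\,q,\qquad\nu=1-\frac{2-\sqrt2}q.$$

Eq. (7) gives $t\simeq-2q(E+\kappa)$, so that $t$, $\Phi$ and $X$ are all exponentially small. The bracket in Eq. (5) reduces to $(2+\sqrt2)/(6\lambda)$, while $k=-2/\lambda^2$. This gives Eq. (9).

In conclusion, we have obtained the re-entrant conductance of a diffusive N-S wire at all energies well below the gap, including the weak localization correction. The result joins the two known random-matrix values by a non-monotonic curve with an $\epsilon^{-3/2}$ tail. The same conservation laws give closed forms for the quasiclassical conductance and noise, and reduce the statistics of Andreev reflection, with its first quantum correction, to one quadrature. The calculation is restricted to a uniform wire in zero field. The flux dependence measured in a loop [4] and the sample-to-sample fluctuations are not treated here.

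---

[1] S. N. Artemenko, A. F. Volkov, and A. V. Zaitsev, Solid State Commun. **30**, 771 (1979).

[2] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).

[3] A. F. Volkov, N. Allsopp, and C. J. Lambert, J. Phys.: Condens. Matter **8**, L45 (1996).

[4] P. Charlat, H. Courtois, Ph. Gandit, D. Mailly, A. F. Volkov, and B. Pannetier, Phys. Rev. Lett. **77**, 4950 (1996); cond-mat/9605021.

[5] A. A. Golubov, F. K. Wilhelm, and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997); cond-mat/9605113.

[6] H. Courtois *et al.*, J. Low Temp. Phys. **116**, 187 (1999); cond-mat/9902014.

[7] W. Belzig and Yu. V. Nazarov, Phys. Rev. Lett. **87**, 067006 (2001).

[8] P. Samuelsson, W. Belzig, and Yu. V. Nazarov, Phys. Rev. Lett. **92**, 196807 (2004); cond-mat/0312133.

[9] M. Houzet and F. Pistolesi, Phys. Rev. Lett. **92**, 107004 (2004); cond-mat/0310418.

[10] C. W. J. Beenakker, Phys. Rev. B **49**, 2205 (1994); A. M. S. Macêdo and J. T. Chalker, *ibid.* **49**, 4695 (1994).

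[11] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **52**, R3868 (1995); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[12] A. Altland, B. D. Simons, and D. Taras-Semchuk, Adv. Phys. **49**, 321 (2000); cond-mat/9807371.

[13] G. Campagnano and Yu. V. Nazarov, Phys. Rev. B **74**, 125307 (2006); cond-mat/0605446.

[14] M. Houzet and M. A. Skvortsov, Phys. Rev. B **77**, 024525 (2008); arXiv:0704.3436. Our Eq. (11) is their Eq. (46), continued to real energy and written in a different basis.

[15] K. B. Efetov, A. I. Larkin, and D. E. Khmelnitskii, Sov. Phys. JETP **52**, 568 (1980).

[16] A. G. Reyman and M. A. Semenov-Tian-Shansky, Invent. Math. **54**, 81 (1979); V. I. Inozemtsev, Phys. Lett. A **98**, 316 (1983).

[17] I. M. Gelfand and A. M. Yaglom, J. Math. Phys. **1**, 48 (1960); for matrix operators, R. Forman, Invent. Math. **88**, 447 (1987).
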